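\documentclass[reqno]{amsart}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\mg}{\mathcal{G}}
\newcommand{\sA}{\mathsf{A}}

\title[Uniqueness and Multiplicity of Positive Equilibria]
{Uniqueness and Multiplicity of Positive Equilibria for a Quasilinear Parabolic Equation with a Nonlocal Initial Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

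\begin{abstract}
We study the equilibria of an age-structured population which diffuses in a homogeneous habitat and suffers from crowding. If crowding only lowers fertility, then positive equilibria are unique and all lie on the known global continuum. If crowding raises mortality, then uniqueness can fail in every bounded smooth domain: suitable rates produce arbitrarily many spatially inhomogeneous equilibria, none of them on the continuum. In suitable domains these equilibria and the homogeneous one are all exponentially stable.
\end{abstract}

\maketitle

\section{Introduction}

When spatial dispersal is added to the model of Gurtin $\&$ MacCamy \cite{GM}, the density $u=u(t,a,x)\ge0$ of individuals of age $a\in J:=[0,a_m]$ at a point $x$ of a bounded habitat $\Om\subset\R^n$ satisfies
\begin{align}
&\partial_tu+\partial_au-\dv_x\big(d(U)\nabla_xu\big)+\mu(U,a)u=0\ ,\qquad U(t,x):=\int_0^{a_m}u(t,a,x)\,\rd a\ ,\label{e1}\\
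&u(t,0,x)=\lambda\int_0^{a_m}b(U,a)\,u(t,a,x)\,\rd a\ ,\qquad \partial_\nu u=0\ \text{ on }\partial\Om\ .\label{e2}
\end{align}
The diffusivity $d$, the death rate $\mu$, and the birth rate $\lambda b$ depend on the local total population $U$, and $\lambda>0$ measures the intensity of reproduction. The habitat is homogeneous, and all ages move in the same way. We assume that crowding is never beneficial, that is, $\partial_U\mu\ge0$ and $\partial_Ub\le0$. Equilibria are the solutions of the parabolic problem
\begin{align}
&\partial_au-\dv_x\big(d(U)\nabla_xu\big)+\mu(U,a)u=0\ ,\qquad U=\int_0^{a_m}u\,\rd a\ ,\label{1}\\
&u(0)=\lambda\int_0^{a_m}b(U,a)\,u(a)\,\rd a\ ,\qquad \partial_\nu u=0\ \text{ on }\partial\Om\ .\label{2}
\end{align}

The existence of positive equilibria is well understood. Cushing \cite{Cushing} treated it as a bifurcation problem in $\lambda$ for populations without diffusion. Walker obtained a local branch for nonlinear diffusion in \cite{W09}, a global one for nonlinearities of lower order in \cite{W10}, and finally an unbounded continuum $\mathfrak C^+$ of positive solutions for quasilinear problems in \cite{W13}, where \eqref{1}, \eqref{2} is the model example. For linear diffusion, the stability of a given equilibrium is decided by its linearization \cite{WZ,W23}.

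To draw conclusions about the long-time behavior one must also know whether there are other equilibria. Without diffusion there are none, since the net reproduction number decreases with $U$. With diffusion, uniqueness is known when a comparison principle is available, for instance for a logistic term that is local in age \cite{W11}. It is also known in separable cases, where the problem reduces to a scalar elliptic equation, see Langlais \cite{Langlais} and also \cite{BI}. Results for models with two life stages are reviewed in \cite{GDS}. The general problem \eqref{1}, \eqref{2} has neither a comparison principle nor such a reduction, and to our knowledge it has remained open whether crowding implies uniqueness.

We answer this question here, and the answer depends on which vital rate responds to crowding. In Section~\ref{Sec2} we observe that $\mathfrak C^+$ is just the curve of spatially homogeneous equilibria and that no other equilibria bifurcate from it. Our main results are the following.
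\begin{itemize}
\item[(A)] If $\mu$ does not depend on $U$, then $\mathfrak C^+$ contains all positive equilibria, and there is at most one for each $\lambda$ (Theorem~\ref{TA}).
\item[(B)] For \emph{every} bounded smooth domain, every diffusivity $d$, and every $L\in\N$ there are $a_m$ and smooth rates with $\partial_U\mu>0$ and $b=b(a)$ for which there are $L$ spatially inhomogeneous positive equilibria at the same value of $\lambda$ (Theorem~\ref{TB}).
\item[(C)] In suitable domains of any dimension $n\ge2$, with $d\equiv1$, the rates can be chosen so that these $L$ equilibria and the homogeneous one are all exponentially asymptotically stable (Theorem~\ref{TC}).
\end{itemize}
Thus the global continuum can miss arbitrarily many stable states. Moreover, a single species can sustain stable spatial patterns without an Allee effect, without differences in motility, and without a Turing instability. This distinguishes the mechanism from pattern formation by spatially nonlocal competition as in \cite{GVA}, where the homogeneous state becomes unstable.

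Statement (A) is proved in Section~\ref{Sec3} by a positive definiteness argument, related to one of Berestycki, Nadin, Perthame $\&$ Ryzhik \cite{BNPR} for the nonlocal Fisher equation. Statement (B) is proved in Section~\ref{Sec4}. The idea is that additional deaths affect the births only after the survivors have diffused until they reproduce, so that different ages act on different spatial scales. We arrange that each of finitely many age windows acts essentially on a single eigenspace of the Laplacian, and then solve the resulting limit system. Statement (C) is proved in Section~\ref{Sec5}. There we use chambers joined by thin channels, a device going back to Matano \cite{Matano}, see also \cite{HV,MJ}.

\section{Preliminaries}\label{Sec2}

\subsection{General assumptions.}
Let $\Om\subset\R^n$, $n\ge1$, be a bounded connected open set with smooth boundary, and let $a_m<\infty$. The functions $d$, $\mu$, $b$ are smooth, with $\inf d>0$ and $\mu,b\ge0$; only their values for $U\ge0$ matter. Integrals with respect to $a$ are taken over $J$ unless limits are indicated, and we put $\widehat f(\nu):=\int e^{-\nu a}f(a)\,\rd a$. The norm and the inner product of $L_2$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. For a number $U\ge0$ let
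$$
\pi_U(a):=\exp\Big(-\int_0^a\mu(U,s)\,\rd s\Big)\ ,\qquad R(U):=\int b(U,a)\,\pi_U(a)\,\rd a\ .
$$
Our crowding assumption reads
\begin{equation}\label{crowd}
\partial_U\mu\ge0\ ,\qquad \partial_Ub\le0\ ,\qquad R(U)>0>R'(U)\qquad\text{for }U\ge0\ .
\end{equation}
As in \cite[Sect.5]{W13} we fix $p>n+2$ and use the spaces
$$
\E_0:=L_p(J,L_p(\Om))\ ,\qquad \E_1:=L_p(J,W^2_{p,N}(\Om))\cap W_p^1(J,L_p(\Om))\hookrightarrow C(J,C^1(\bar\Om))\ ,
$$
the subscript $N$ indicating Neumann conditions. Let $A:=-d(1)\Delta$ with Neumann conditions. By maximal $L_p$-regularity,
\begin{equation}\label{maxreg}
v\mapsto(\partial_av+Av,v(0))\quad\text{is an isomorphism }\ \E_1\to\E_0\times W_{p,N}^{2-2/p}(\Om)\ .
\end{equation}
We denote by $0=\nu_0<\nu_1<\dots$ the \emph{distinct} eigenvalues of $A$, by $V_k$ the eigenspaces, and by $P_k$ the orthogonal projections onto them. A \emph{positive equilibrium} is a nonzero solution $u\in\E_1$ of \eqref{1}, \eqref{2} with $u\ge0$, and $\mathfrak S^+\subset(0,\infty)\times\E_1$ is the set of all corresponding pairs $(\lambda,u)$.

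\subsection{The Global Continuum}
The positive equilibria that do not depend on $x$ form the curve
$$
\Gamma:=\big\{(1/R(U),\bar u_U)\,;\,U>0\big\}\ ,\qquad \bar u_U:=U\pi_U\Big/\int\pi_U\,\rd a\ ,
$$
which emanates from $(\lambda_0,0)$ with $\lambda_0:=1/R(0)$. Let $\mathfrak C^+$ be the connected component of $(\lambda_0,0)$ in $\mathfrak S^+\cup\{(\lambda_0,0)\}$. This is the unbounded continuum of \cite[Thm.3.3, Sect.5]{W13}.

\begin{prop}\label{P0}
Suppose \eqref{crowd}. Then $\Gamma$ is open and closed in $\mathfrak S^+$, and $\mathfrak C^+=\Gamma\cup\{(\lambda_0,0)\}$.
\end{prop}

\begin{proof}
Clearly $\Gamma$ is closed in $\mathfrak S^+$. Fix $(\lambda,\bar u_U)\in\Gamma$ and put $\beta:=\lambda b(U,\cdot)\pi_U$, so that $\widehat\beta(0)=1$. The linearization of \eqref{1}, \eqref{2} with respect to $u$ is Fredholm of index zero \cite[Cor.2.4]{W13}. If $\bar u_Uv$ lies in its kernel and $W:=\int\bar u_Uv\,\rd a$, then
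$$
\partial_av-d(U)\Delta v=-\partial_U\mu(U,a)W\ ,\qquad v(0)=\int\beta v\,\rd a+\lambda W\int\partial_Ub(U,a)\pi_U\,\rd a\ .
$$
Take the coefficients of $v$ and $W$ with respect to an eigenfunction of $-d(U)\Delta$ with eigenvalue $\nu\ge 0$, and keep the same letters. With $y(a):=\int_0^ae^{-\nu(a-s)}\partial_U\mu(U,s)\,\rd s\ge0$ we get $v(a)=e^{-\nu a}v(0)-Wy(a)$, and hence
$$
(1-\widehat\beta(\nu))\,v(0)=-cW\ ,\qquad \Big(1+\int\bar u_Uy\,\rd a\Big)W=\widehat{\bar u_U}(\nu)\,v(0)\ ,
$$
where $c:=\int(\beta y-\lambda\,\partial_Ub\,\pi_U)\,\rd a\ge0$. If $\nu>0$, then $\widehat\beta(\nu)<1$. If $\nu=0$, then $c=-\lambda R'(U)>0$. In both cases the two equations force $W=v(0)=0$. So the linearization is an isomorphism, and near $(\lambda,\bar u_U)$ the set $\mathfrak S^+$ is a graph over $\lambda$. As $R'<0$, this graph is a piece of $\Gamma$. Finally, near $(\lambda_0,0)$ all positive equilibria lie on one curve \cite[Thm.2.6]{W13}, which must be $\Gamma$.
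\end{proof}

\section{Uniqueness for Density-Dependent Fertility}\label{Sec3}

No product structure of $b(U,a)$ and no smallness is needed for the next result.

\begin{thm}\label{TA}
Suppose \eqref{crowd} and let $\mu$ be independent of $U$. Then $\mathfrak S^+=\Gamma$. In particular, there is exactly one positive equilibrium if $\lim_{U\to\infty}R(U)<1/\lambda<R(0)$, and there is none otherwise.
\end{thm}

\begin{proof}
Let $(\lambda,u)\in\mathfrak S^+$, $B:=u(0)$, and write $\pi$ for $\pi_U$. The operator $A_U:=-\dv(d(U)\nabla\,\cdot\,)$ with Neumann conditions is self-adjoint and nonnegative in $L_2(\Om)$, and its kernel consists of the constants. We have
$$
u(a)=\pi(a)e^{-aA_U}B\ ,\qquad U=\widehat\pi(A_U)B\ ,
$$
and $B\ge0$ is not zero. Since $e^{-aA_U}$ preserves integrals, integration of \eqref{2} over $\Om$ gives $\lambda R(\max U)\le1\le\lambda R(\min U)$. So there is a number $U_*$ with $\lambda R(U_*)=1$. Put $\beta:=\lambda b(U_*,\cdot)\pi$. Then $\widehat\beta(0)=1$, and \eqref{2} becomes
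$$
\big(1-\widehat\beta(A_U)\big)B=f:=\lambda\int\big(b(U,a)-b(U_*,a)\big)u(a)\,\rd a\ .
$$
By \eqref{crowd} we have $f\cdot(U-U_*)\le0$ in $\Om$. The left-hand side above is orthogonal to the constants, and therefore
$$
0\ge\langle f,U-U_*\rangle=\big\langle\widehat\pi(A_U)\big(1-\widehat\beta(A_U)\big)B,B\big\rangle\ .
$$
Since $\widehat\pi(\nu)(1-\widehat\beta(\nu))$ vanishes at $\nu=0$ and is positive for $\nu>0$, the function $B$ is constant. Hence $(\lambda,u)\in\Gamma$. The last assertion follows from $R'<0$.
\end{proof}

\section{Multiple Equilibria in Arbitrary Domains}\label{Sec4}

From now on $\lambda=1$, and $b$ does not depend on $U$. We look for equilibria with $U=1+\ve W$. They will be close to solutions of a limit system
$$
P_kh_k(W)=0\quad\text{for }k\le N\ ,\qquad P_kW=0\quad\text{for }k>N\ ,
$$
with increasing functions $h_k=\mathrm{id}+g_k$ vanishing at zero. If all $h_k$ were equal, testing with $W$ would give $W=0$. We shall exploit that they can be different.

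\subsection{Reduction to the Limit System}
Fix $L\in\N$. We treat $L$ profiles at once as an element $\bW=(W^1,\dots,W^L)$ of $L_2(\Om)^L$, on which operators and functions of a real variable act componentwise. Let $\mg$ be the set of all $g\in C^\infty(\R)$ such that $g'$ has compact support, $g(0)=0$, and $g'\ge-1/2$. Let $\mg_+$ be the convex cone of the nondecreasing $g\in\mg$. By a \emph{continuous family} we mean a continuous map $\bW\mapsto g^{\bW}\in\mg$ whose range is a bounded subset of a finite-dimensional space of functions.

Let $\bW_\circ\in L_2(\Om)^L$ have nonconstant and pairwise different components, and let $\B_\delta$ be the closed ball of radius $\delta$ around it. We call $\bW_\circ$ \emph{sustainable} if for every small $\delta>0$ there are $N\in\N$ and continuous families $g_0^{\bW},\dots,g_N^{\bW}$ on $\B_\delta$ such that
\begin{equation}\label{sus}
\Big\|\bW_\circ+\sum_{k=0}^NP_k\,g_k^{\bW}(\bW)\Big\|\le\frac\delta2\ ,\qquad \bW\in\B_\delta\ .
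\end{equation}
Any finite number of eigenspaces can be handled by the following observation.

\begin{lem}\label{cone}
Fix $k$. Suppose that for every nonzero $\boldsymbol\phi\in V_k^L$ there is $\eta\in\mg_+$ with $\langle\eta(\bW_\circ),\boldsymbol\phi\rangle>0$. Then, for small $\delta$, there is a continuous family $g_k^{\bW}\in\mg_+$ on $\B_\delta$ with $P_k\,g_k^{\bW}(\bW)=-P_k\bW_\circ$.
\end{lem}

\begin{proof}
The convex cone $\{P_k\eta(\bW_\circ)\,;\,\eta\in\mg_+\}$ lies in no closed half-space of the finite-dimensional space $V_k^L$, so it is the whole space. Choose $\eta_1,\dots,\eta_r\in\mg_+$ such that the vectors $P_k\eta_i(\bW_\circ)$ form a basis, and then $\eta_0\in\mg_+$ with $P_k(\eta_0+\eta_1+\dots+\eta_r)(\bW_\circ)=-P_k\bW_\circ$. For $\bW$ near $\bW_\circ$ the linear system $P_k(\eta_0+\sum_i\alpha_i\eta_i)(\bW)=-P_k\bW_\circ$ has a unique solution $(\alpha_i)$. It is continuous in $\bW$ and close to $(1,\dots,1)$.
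\end{proof}

\begin{prop}\label{real}
Suppose there is a sustainable $\bW_\circ$. Then for every sufficiently large $a_m$ there are a smooth $b=b(a)\ge0$ vanishing near $a=0$ and a smooth $\mu$ with
\begin{equation}\label{mupos}
\mu>0\quad\text{and}\quad \partial_U\mu\ge\mathrm{const}>0\quad\text{on }[0,\infty)\times J
\end{equation}
such that \eqref{1}, \eqref{2} with $\lambda=1$ has a homogeneous solution $u^0$ with $U^0\equiv1$ and solutions $u^1,\dots,u^L$ whose total populations are nonconstant and pairwise different. All these solutions are strictly positive.
\end{prop}

\begin{proof}
Fix $\delta$ so small that the components of each $\bW\in\B_\delta$ are nonconstant and pairwise different, and take $N$ and $g_k^{\bW}$ as in \eqref{sus}. All sums over $k$ run from $0$ to $N$. We shall choose parameters $T$, $a_m$, $M$, $\ve$ in this order.

\smallskip
\emph{Step 1: The life cycle.} Put $\nu_*:=\nu_{N+1}$ and, for $T>0$,
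$$
s_k:=2T(\nu_*-\nu_k)\ ,\qquad c_k:=\exp\big(T(\nu_*^2-\nu_k^2)\big)\ ,
$$
so that
\begin{equation}\label{trop}
c_ke^{-s_k\nu}=\exp\big(T\big[(\nu_*-\nu)^2-(\nu-\nu_k)^2\big]\big)\ .
\end{equation}
Fix $0\le\rho\in C_c^\infty((0,1))$ with integral one. For $a_m\ge s_0+3$ and $M>0$ set
$$
\beta(a):=\rho(a-a_m+1)\ ,\qquad \rho_k(a):=\rho(a-a_m+2+s_k)\ ,\qquad \bar u(a):=\frac{Me^{-Ma}}{1-e^{-Ma_m}}\ .
$$
Then $\beta$ is supported in $(a_m-1,a_m)$ and each $\rho_k$ in $(1,a_m-1)$. Write $[v]:=\int\bar u\,v\,\rd a$ and define
$$
\Lambda v:=\Big(\partial_av+Av+\sum_kc_k\rho_k\,[v]\ ,\ v(0)-\int\beta v\,\rd a\Big)\ .
$$
Integration in age maps $\E_1$ into $W^2_{p,N}(\Om)$. Hence $\Lambda$ is a compact perturbation of the isomorphism \eqref{maxreg}.

Suppose $\Lambda v=(-\sum_kc_k\rho_kf_k,0)$ with $f_k\in L_p(\Om)$, and let $W:=[v]$. Pass to the coefficients with respect to an eigenfunction of $A$ with eigenvalue $\nu$. With $y_k(a):=\int_0^ae^{-\nu(a-s)}\rho_k(s)\,\rd s$ we find
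$$
v(a)=e^{-\nu a}v(0)-\sum_kc_k(W+f_k)\,y_k(a)\ .
$$
We insert this into $v(0)=\int\beta v\,\rd a$ and $W=[v]$, and eliminate $v(0)$. The result is
$$
(1-\widehat\beta(\nu))\,W=-\sum_kc_kK_k(\nu)(W+f_k)\ ,\qquad K_k(\nu):=\widehat{\bar u}(\nu)\int\beta y_k\,\rd a+(1-\widehat\beta(\nu))[y_k]>0\ .
$$
Consequently, as an identity in $L_2(\Om)$,
\begin{equation}\label{omega}
[v]=-\sum_k\omega_k(A)f_k\ ,\qquad \omega_k(\nu):=\frac{c_kK_k(\nu)}{1-\widehat\beta(\nu)+\sum_jc_jK_j(\nu)}\ .
\end{equation}
If all $f_k$ vanish, then each coefficient satisfies $0=W=\widehat{\bar u}(\nu)v(0)$, whence $v=0$. So $\Lambda$ is an isomorphism.

\smallskip
\emph{Step 2: Each age window selects one eigenspace.} We have $\int\beta y_k\,\rd a=\chi(\nu)e^{-s_k\nu}$, where
$$
\chi(\nu):=\int_0^1\int_0^1\rho(a)\rho(s)e^{-\nu(1+a-s)}\,\rd a\,\rd s\in(0,1]
$$
does not depend on any parameter and tends to zero as $\nu\to\infty$. Let $\omega_k^\infty$ be defined like $\omega_k$, with each $K_j(\nu)$ replaced by $\chi(\nu)e^{-s_j\nu}$. Note that $0\le\widehat\beta(\nu)\le e^{-\nu}$.

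At $\nu=\nu_j$ with $j\le N$, the exponent in \eqref{trop} is positive for $k=j$ and strictly smaller for $k\ne j$. Thus $\omega_k^\infty(\nu_j)\to\delta_{jk}$ as $T\to\infty$. For $\nu\ge\nu_*$, \eqref{trop} yields
$$
0\le\omega_k^\infty(\nu)\le e^{-T(\nu_*-\nu_k)^2}/(1-e^{-\nu_*})\ .
$$
Therefore $\omega_k^\infty(A)\to P_k$ in $\mathcal L(L_2(\Om))$ as $T\to\infty$, uniformly with respect to $a_m\ge s_0+3$.

Next let $M\to\infty$ with $T$ and $a_m$ fixed. Then $1\ge\widehat{\bar u}(\nu)\to1$ locally uniformly, and $0\le[y_k]\le\int_1^{a_m}\bar u\,\rd a\to0$. Hence $K_k(\nu)\to\chi(\nu)e^{-s_k\nu}$ uniformly in $\nu\ge0$. The denominator of $\omega_k^\infty$ is bounded away from zero on the spectrum of $A$, so $\omega_k(A)\to\omega_k^\infty(A)$ in $\mathcal L(L_2(\Om))$.

The functions $g_k^{\bW}$ are uniformly bounded. By \eqref{sus} we can thus fix $T$, then any $a_m\ge s_0+3$, and then $M\ge1+2\max\sum_kc_k\rho_k$ such that
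\begin{equation}\label{T0}
\mathcal T_0(\bW):=-\sum_k\omega_k(A)\,g_k^{\bW}(\bW)\in\B_{3\delta/4}\ ,\qquad \bW\in\B_\delta\ .
\end{equation}
By Step 1, $\mathcal T_0(\B_\delta)$ is bounded in $W_p^2(\Om)^L$. Let $C_0$ be a bound for it in $C^1(\bar\Om)^L$.

\smallskip
\emph{Step 3: A fixed point.} The set $\mathcal K:=\{\bW\in\B_\delta\cap C^1(\bar\Om)^L\,;\,\|\bW\|_{C^1}\le C_0+1\}$ is closed and convex in $C^1(\bar\Om)^L$, and it contains $\mathcal T_0(\bW_\circ)$. Given $\ve>0$, $\bW\in\mathcal K$, and a component $W=W^l$, put
$$
H:=\ve W+\sum_kc_k\rho_k\big(W+g_k^{\bW}(W)\big)
$$
and consider the linear equation
\begin{equation}\label{lin}
\Lambda v=\Big(\dv\big((d(1+\ve W)-d(1))\nabla v\big)-\ve Hv-\ve W-\sum_kc_k\rho_k\,g_k^{\bW}(W)\ ,\ 0\Big)\ .
\end{equation}
The terms on the right that contain $v$ define an operator of norm $O(\ve)$ in $\mathcal L(\E_1,\E_0)$, uniformly on $\mathcal K$. So for small $\ve$ there is a unique solution $v=v^l\in\E_1$. It is bounded uniformly in $\ve$ and $\bW$, and it depends continuously on $\bW$. The map $\mathcal T_\ve(\bW):=([v^1],\dots,[v^L])$ is continuous from $\mathcal K$ into a bounded subset of $W_p^2(\Om)^L$, and in this space it differs from $\mathcal T_0$ by $O(\ve)$, see \eqref{omega}. In view of \eqref{T0}, $\mathcal T_\ve$ is a compact map of $\mathcal K$ into itself for small $\ve$. Schauder's theorem provides a fixed point $\bW$.

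With this $\bW$ we define the rates by $b(a):=\beta(a)e^{Ma}$ and
\begin{equation}\label{mu}
\mu(U,a):=M+\ve(U-1)+\sum_kc_k\rho_k(a)\Big(U-1+\ve\,g_k^{\bW}\Big(\frac{U-1}\ve\Big)\Big)\ .
\end{equation}
Then $\partial_U\mu\ge\ve$, and $\mu(0,\cdot)>0$ for small $\ve$ by the choice of $M$. Since $\mu(1,\cdot)=M$, the function $u^0:=\bar u$ is an equilibrium. For $W=W^l=[v^l]$ we have $\mu(1+\ve W,\cdot)=M+\ve H$, and \eqref{lin} says that $v=v^l$ satisfies
$$
\partial_av-\dv\big(d(1+\ve W)\nabla v\big)+H(1+\ve v)=0\ ,\qquad v(0)=\int\beta v\,\rd a\ .
$$
Hence $u^l:=\bar u\,(1+\ve v^l)$ solves \eqref{1}, \eqref{2} with total population $1+\ve W^l$. It is strictly positive for small $\ve$.
\end{proof}

\subsection{Existence of Sustainable Profiles}
The difficulty is that the level sets of a profile must control the very eigenspaces that are needed to represent this profile. We build $\bW_\circ$ from many small radial bumps. Their different heights will take care of the low eigenspaces, whatever the multiplicities, and a contraction estimate will take care of the high ones.

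For $\xi\ge0$ let $e_\xi(x)=e(\xi|x|)$ be the mean of $\cos(\xi x\cdot\theta)$ over the unit vectors $\theta\in\R^n$. Then $e(0)=1$ and $|e|,|e'|\le1$. We use two standard facts on Bessel functions. First,
\begin{equation}\label{bessel}
e(s)=c\,s^{(1-n)/2}\big(\cos(s-(n-1)\pi/4)+O(1/s)\big)\quad\text{as }s\to\infty\ ,
\end{equation}
with $c>0$. Second, $\int_{|x|<s}e_1\,\rd x$ is a positive multiple of $s^{n/2}J_{n/2}(s)$ and so takes negative values. If $-\Delta\phi=\xi^2\phi$ in a ball centered at $y$, then the spherical mean of $\phi$ around $y$ is $\phi(y)e_\xi$. Thus, for bounded radial $f$ such that $f(\cdot-y)$ is supported in this ball,
\begin{equation}\label{mean}
\int f(x-y)\,\phi(x)\,\rd x=\phi(y)\int_{\R^n}f\,e_\xi\,\rd x\ .
\end{equation}

\begin{lem}\label{bump}
There are $\kappa\in(0,1/2]$ and a radial $w\in C_c^\infty(\R^n)$ with $\max|w|=1$ such that the following hold.
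\begin{itemize}
\item[(a)] For each $\xi\ge0$ the integral $\int\eta(w)e_\xi\,\rd x$ takes both signs as $\eta$ ranges over the elements of $\mg_+$ that vanish on $[-1/2,1/2]$.
\item[(b)] For each $\xi\ge1$ there is a Lipschitz function $G_\xi:\R\to\R$ with
$$
G_\xi(\kappa t)=\kappa\,G_\xi(t)\ \text{ for }|t|\le1\ ,\qquad \int\big(w+G_\xi(w)\big)e_\xi\,\rd x=0\ ,
$$
and $\Lip(G_\xi)\le C_K\xi^{-K}$ for every $K$. Moreover, $G_\xi$ is a uniform limit of functions in $C_c^\infty(\R\setminus\{0\})$ whose Lipschitz constants do not exceed $\Lip(G_\xi)$.
\end{itemize}
\end{lem}

\begin{proof}
We shall take $w(x)=|x|^2-1$ for $|x|\le1$ and $0\le w(x)\le1$ for $|x|\ge1$.

(a) For $0<s<1/2$ the function $-1_{\{|x|<s\}}$ is a bounded pointwise limit of functions $\eta(w)$ with $\eta$ as required. A small $s$ yields a negative integral for any given $\xi$. By the second fact above there is $\xi_*$ such that, for $\xi>\xi_*$, a suitable $s$ yields a positive integral.

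To get positive integrals for $\xi\in[0,\xi_*]$ we specify $w$ outside the unit ball. By \eqref{bessel} and compactness there are distinct radii $r_1,\dots,r_q>1$ and $\gamma>0$ with $\max_ie(\xi r_i)>2\gamma$ for all $\xi\in[0,\xi_*]$. Choose disjoint shells $S_q,\dots,S_1\subset\{|x|>1\}$ around these radii, in this order, so thin that $|e_\xi-e(\xi r_i)|<\gamma$ on $S_i$ for $\xi\le\xi_*$ and $|S_1|+\dots+|S_{i-1}|<\gamma|S_i|$. Then
$$
\max_i\int_{S_1\cup\dots\cup S_i}e_\xi\,\rd x>0\ ,\qquad \xi\in[0,\xi_*]\ .
$$
Fix $1>t_1>\dots>t_{q+1}=1/2$ and put $w_0:=\sum_{i\le q}t_i1_{S_i}$. Let $\eta_i\in\mg_+$ be zero on $(-\infty,t_{i+1}]$ and one on $[t_i,\infty)$. Then $\eta_i(w_0)$ is the indicator function of $S_1\cup\dots\cup S_i$. The maximum above has a positive lower bound on $[0,\xi_*]$. So any $w$ of the indicated form that is sufficiently close to $w_0$ in $L_1(\{|x|>1\})$ satisfies (a).

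(b) Fix a nonzero $0\le\zeta\in C_c^\infty((1/4,1/2))$. Put $\gamma_\xi(t):=\zeta(\sqrt{1+t})\,e(\xi\sqrt{1+t})$ for $t\in(-1,0)$ and $\gamma_\xi(t):=0$ otherwise. This function is supported in $(-15/16,-3/4)$, and $\gamma_\xi(w)=\zeta(|x|)e_\xi$. For $\kappa\le1/2$ the terms of the series
$$
F_\xi(t):=\sum_{i\ge0}\kappa^i\gamma_\xi(\kappa^{-i}t)
$$
have disjoint supports. Hence $\Lip(F_\xi)=\Lip(\gamma_\xi)\le C\xi$. The partial sums converge uniformly and have the same Lipschitz constant, and $F_\xi(\kappa t)=\kappa F_\xi(t)$ for $|t|\le1$. By \eqref{bessel}, for $\xi\ge1$,
$$
\int\gamma_\xi(w)e_\xi\,\rd x\ge c_1\xi^{1-n}\ ,\qquad \sup|\gamma_\xi|+\sup_{|x|\ge1/4}|e_\xi(x)|\le C\xi^{(1-n)/2}\ ,
$$
with $c_1>0$. For $i\ge1$ the function $\gamma_\xi(\kappa^{-i}w)$ is supported in $\{1/4\le|x|\le1\}$. Therefore
$$
I(\xi):=\int F_\xi(w)e_\xi\,\rd x\ge(c_1-C\kappa)\,\xi^{1-n}\ge\frac{c_1}2\,\xi^{1-n}
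$$
once $\kappa$ is fixed small enough. Put $G_\xi:=-I(\xi)^{-1}\big(\int we_\xi\,\rd x\big)F_\xi$. The integral in this formula is the Fourier transform of $w$ at a frequency of modulus $\xi$. It decays faster than any power of $\xi$, and (b) follows.
\end{proof}

\begin{prop}\label{profile}
For every $\Om$ and every $L$ there is a sustainable $\bW_\circ$.
\end{prop}

\begin{proof}
Write $\nu_k=d(1)\xi_k^2$. We use Weyl's law with a remainder: the number of Neumann eigenvalues of $-\Delta$ up to $\xi^2$, counted with multiplicity, is $c_\Om\xi^n+O(\xi^{n-1/2})$. Sharper remainders are known, see e.g.\ \cite{NS}. In particular, $\dim V_k\le C(1+\xi_k)^{n-1/2}$.

Let $w$ be supported in the ball $B(0,\varrho)$. For small $r>0$ the domain contains $I\ge cr^{-n}$ disjoint balls $B(z_i,2\varrho r)$. Let $k_0$ be the largest index with $\xi_{k_0}\le r^{-1-1/(2n)}$. For $k\le k_0$ we have $\dim V_k\le Cr^{-n+1/(4n)}$. For $k>k_0$ we put $G^k:=G_{r\xi_k}$. Lemma~\ref{bump}(b) with $K=n(n+1)$ and Weyl's law give
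$$
\sum_{k>k_0}\Lip(G^k)^2\le Cr^{-2K}\big(r^{-1-1/(2n)}\big)^{n-2K}=Cr^{1/2}\ .
$$
We can therefore fix $r$ such that
\begin{equation}\label{choice}
\dim V_k\le I\quad\text{for }k\le k_0\ ,\qquad \sum_{k>k_0}\Lip(G^k)^2\le\frac1{16}\ .
\end{equation}

Next we choose points $y_i\in B(z_i,\varrho r)$ such that, for $k\le k_0$, no nonzero $\phi\in V_k$ vanishes at all of them. This is done successively. Eigenfunctions are analytic in $\Om$, so their zero sets are nowhere dense. Hence each new point can be chosen to lower the dimension of every nontrivial space $\{\phi\in V_k\,;\,\phi=0\text{ at the previous points}\}$, $k\le k_0$. By \eqref{choice}, $I$ points suffice. Now define
$$
W_\circ^l(x):=\sum_{i=1}^I\kappa^{(l-1)I+i}\,w\Big(\frac{x-y_i}r\Big)\ ,\qquad 1\le l\le L\ .
$$
The bumps within one component have disjoint supports in $\Om$, and all $LI$ heights are different. The components are nonconstant and pairwise different. For Lipschitz $g$ with $g(0)=0$ and $\boldsymbol\phi=(\phi^l)\in V_k^L$, formula \eqref{mean} gives
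\begin{equation}\label{pair}
\langle g(\bW_\circ),\boldsymbol\phi\rangle=r^n\sum_{l,i}\phi^l(y_i)\int g\big(\kappa^{(l-1)I+i}w\big)\,e_{r\xi_k}\,\rd x\ .
\end{equation}

Let $k\le k_0$ and $\boldsymbol\phi\ne0$. Among the pairs $(l,i)$ with $\phi^l(y_i)\ne0$ take the one with the smallest exponent $j=(l-1)I+i$. Insert $g=\eta(\kappa^{-j}\,\cdot\,)$ into \eqref{pair}, with $\eta$ as in Lemma~\ref{bump}(a). The terms with smaller exponent vanish by the choice of $j$. Those with larger exponent vanish because $\eta=0$ on $[-\kappa,\kappa]$. The remaining term is positive for a suitable $\eta$. So Lemma~\ref{cone} provides the families $g_k^{\bW}$, $k\le k_0$, for small $\delta$.

For $k>k_0$, \eqref{pair} and Lemma~\ref{bump}(b) show that $P_kG^k(\bW_\circ)=-P_k\bW_\circ$. Hence, for $N>k_0$ and $\bW\in\B_\delta$,
$$
\bW_\circ+\sum_{k\le k_0}P_kg_k^{\bW}(\bW)+\sum_{k_0<k\le N}P_kG^k(\bW)
=\sum_{k_0<k\le N}P_k\big(G^k(\bW)-G^k(\bW_\circ)\big)+\sum_{k>N}P_k\bW_\circ\ .
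$$
By orthogonality and \eqref{choice}, the first sum on the right has norm at most $\delta/4$. We fix $N$ so that the second has norm at most $\delta/8$. Finally, we replace the finitely many $G^k$, $k_0<k\le N$, by smooth approximations as in Lemma~\ref{bump}(b), at a total cost of at most $\delta/8$. These belong to $\mg$ by \eqref{choice}, and \eqref{sus} holds.
\end{proof}

We can now state the main result.

\begin{thm}\label{TB}
Let $\Om\subset\R^n$, $n\ge1$, be any bounded smooth domain, let $d$ be any smooth function with $\inf d>0$, and let $L\in\N$. For every sufficiently large $a_m$ there are smooth rates $\mu(U,a)>0$ and $b(a)\ge0$ with $\partial_U\mu>0$ for $U\ge0$ such that \eqref{1}, \eqref{2} with $\lambda=1$ has, besides its unique homogeneous positive equilibrium, at least $L$ positive equilibria with nonconstant and pairwise different total populations. None of these $L$ equilibria lies on $\mathfrak C^+$.
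\end{thm}

\begin{proof}
Combine Proposition~\ref{profile} and Proposition~\ref{real}. The rates satisfy \eqref{crowd} because of \eqref{mupos}, so Proposition~\ref{P0} gives the last assertion.
\end{proof}

\section{Example with Stable Inhomogeneous Equilibria}\label{Sec5}

Let $n\ge2$ and $d\equiv1$. The construction above gives no information on stability. We obtain stable equilibria by first solving a problem with finitely many patches, where the slope of $\mu$ can be reduced without changing the equilibria, and then passing to a domain.

\subsection{Eleven Patches}
Let $\sA$ be the symmetric matrix with $\langle\sA f,f\rangle=\sum_{i=1}^{10}(f_{i+1}-f_i)^2$ for $f\in\R^{11}$. Its eigenvalues are simple, with eigenvectors
$$
\phi_k(i)=\cos\big((i-\tfrac12)k\pi/11\big)\ ,\qquad 0\le k\le10\ .
$$
With products taken componentwise, consider
\begin{equation}\label{patch}
\partial_a\mathsf u+\sA\mathsf u+\mu(\mathsf U,a)\mathsf u=0\ ,\qquad \mathsf u(0)=\int b\,\mathsf u\,\rd a\ ,\qquad \mathsf U=\int\mathsf u\,\rd a\ .
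\end{equation}
Lemma~\ref{cone} and Proposition~\ref{real} hold for \eqref{patch} with the same proofs. One replaces $A$ by $\sA$ and all function spaces on $\Om$ by $\R^{11}$, drops the divergence term in \eqref{lin}, and takes $N=10$ and $\nu_*:=\nu_{10}+1$.

Let $w:=(-4,-3,-2,-1,2,0,0,0,0,0,1)$. Among the vectors $\eta(w)$ with $\eta\in\mg_+$ vanishing on $[-1/2,1/2]$ are $1_{\{5\}}$, $1_{\{5,11\}}$, and $-1_{\{1,\dots,q\}}$ for $q\le4$. Their inner products with each $\phi_k$ take both signs. Indeed, $-\phi_k(1)<0$ for all $k$, while $\phi_k(5)>0$ for $k=0,1$ and
$$
\phi_2(5)+\phi_2(11)=\cos\frac\pi{11}-\cos\frac{2\pi}{11}>0\ .
$$
For $k\ge3$ the sum $\sum_{i\le q}\phi_k(i)$ has the sign of $\sin(qk\pi/11)$. This is negative with $q=4$ for $k=3$, with $q=3$ for $k=4,5$, and with $q=2$ for $k\ge6$.

Put $\bW_\circ:=(8^{-l}w)_{1\le l\le L}$. Given a nonzero $\boldsymbol\phi=(\alpha_l\phi_k)_l$, let $l$ be the first index with $\alpha_l\ne0$. Then $\langle\eta(8^l\bW_\circ),\boldsymbol\phi\rangle=\alpha_l\langle\eta(w),\phi_k\rangle$, which is positive for one of the above $\eta$. So Lemma~\ref{cone} applies for every $k$, and $\bW_\circ$ is sustainable. Proposition~\ref{real} yields $a_m$, rates $\mu_*$ and $b$, and strictly positive solutions $\mathsf u^0,\dots,\mathsf u^L$ of \eqref{patch}. Here $\mathsf U^0\equiv1$, and the other $\mathsf U^l$ are nonconstant and pairwise different.

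Let $\mathcal U\subset(0,\infty)$ be the finite set of all entries of the vectors $\mathsf U^l$. Given $\sigma>0$, choose a smooth $\psi:\R\to(0,\infty)$, bounded together with its derivatives, such that $\psi'>0$ and
$$
\psi(U)=U\ ,\quad \psi'(U)=\sigma\qquad\text{for }U\in\mathcal U\ .
$$
Set $\mu(U,a):=\mu_*(\psi(U),a)$. By \eqref{mupos} we may take $\sup\psi$ so large that, for some $U_\infty$,
\begin{equation}\label{big}
\mu(U,a)>\max b\ ,\qquad U\ge U_\infty\ ,\quad a\in J\ .
\end{equation}
The $\mathsf u^l$ also solve \eqref{patch} with this $\mu$. Fix one of them and call it $\mathsf u$. For $z\in\mathbb C$ define the matrix $\mathsf M(z)$ by $\mathsf M(z)(\mathsf v_0,\mathsf V):=(\int b\mathsf v\,\rd a,\int\mathsf v\,\rd a)$, where
\begin{equation}\label{M}
\partial_a\mathsf v+\big(z+\sA+\mu(\mathsf U,a)\big)\mathsf v=-\partial_U\mu(\mathsf U,a)\,\mathsf u\,\mathsf V\ ,\qquad \mathsf v(0)=\mathsf v_0\ .
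\end{equation}

\begin{lem}\label{patchstab}
If $\sigma$ is small, then $1-\mathsf M(z)$ is invertible for $\re z\ge0$, with uniformly bounded inverse.
\end{lem}

\begin{proof}
The evolution operator $\Pi(a,s)$ of $-\sA-\mu(\mathsf U,\cdot)$ does not depend on $\sigma$ and has positive entries for $a>s$. Since $\partial_U\mu(\mathsf U,a)=\sigma\,\partial_U\mu_*(\mathsf U,a)$, we have
$$
\mathsf M(z)=\begin{pmatrix}Q(z)&-\sigma Q_{12}(z)\\ Q_{21}(z)&-\sigma Q_{22}(z)\end{pmatrix}\ ,\qquad Q(z)=\int e^{-za}b(a)\Pi(a,0)\,\rd a\ .
$$
The entries of the four blocks $Q$, $Q_{ij}$ are independent of $\sigma$ and are Laplace transforms of nonzero, nonnegative, bounded functions on $J$. So they are entire, positive at $z=0$, and tend to zero as $|z|\to\infty$ in the half-plane $\re z\ge0$. It therefore suffices to prove invertibility at each $z$. For small $\sigma$ this amounts to showing that $1$ is not an eigenvalue of
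$$
Q_\sigma(z):=Q(z)-\sigma Q_{12}(z)\big(1+\sigma Q_{22}(z)\big)^{-1}Q_{21}(z)\ .
$$
As $Q(0)\mathsf u(0)=\mathsf u(0)$, the Perron root of $Q(0)$ is $1$. For $z\ne0$ with $\re z\ge0$, the entries of $Q(z)$ are strictly smaller in modulus than those of $Q(0)$, so $Q(z)$ has spectral radius less than one. Hence, for small $\sigma$, only $z$ close to $0$ need to be considered. There the Perron root continues to a simple eigenvalue
$$
1-\alpha_1z-\alpha_2\sigma+O(|z|^2+\sigma^2)
$$
of $Q_\sigma(z)$, while the other eigenvalues stay inside the unit disc. The numbers $\alpha_1$ and $\alpha_2$ are positive, because the left and right Perron vectors and the matrices $-Q'(0)$ and $Q_{12}(0)Q_{21}(0)$ are positive. For $\re z\ge0$ we have $|\alpha_1z+\alpha_2\sigma|\ge c(|z|+\sigma)$, so this eigenvalue is not $1$.
\end{proof}

We fix $\sigma$ such that the lemma applies to all of $\mathsf u^0,\dots,\mathsf u^L$. The rates are now fixed.

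\subsection{A Chain of Chambers}
Take a smooth convex domain of unit volume which lies in a slab $|x_1|<h$ and whose boundary is flat near the points $(\pm h,0,\dots,0)$. Let $D_1,\dots,D_{11}$ be translates of it along the $x_1$-axis with gaps of length one. Join consecutive flat faces by cylinders of radius $\tau$ around the axis. Round the re-entrant edges by adding material within distance $\tau$ of them, in such a way that each added point is joined to the adjacent flat face by a segment parallel to the axis within the domain. This gives a smooth domain $\Om_\tau$.

Let $\varsigma_\tau$ be the measure of the cross-section of the cylinders, and let $A_\tau:=-\varsigma_\tau^{-1}\Delta$ with Neumann conditions on $\Om_\tau$. Define the isometry $\iota f:=\sum_if_i1_{D_i}$ from $\R^{11}$ into $L_2(\Om_\tau)$, so that $(\iota^*g)_i=\int_{D_i}g\,\rd x$. The following type of convergence is known, see \cite{HV,MJ}. We include the short proof.

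\begin{lem}\label{thin}
For each $a>0$ we have $\delta_\tau(a):=\|e^{-aA_\tau}-\iota e^{-a\sA}\iota^*\|_{\mathcal L(L_2(\Om_\tau))}\to0$ as $\tau\to0$. In particular, $\epsilon_\tau:=\int\delta_\tau(a)\,\rd a\to0$.
\end{lem}

\begin{proof}
Given $f\in\R^{11}$, let $f_\tau$ be the continuous function of $x_1$ which equals $f_i$ up to distance $\tau$ from the slab containing $D_i$ and is affine in between. Then $\|f_\tau-\iota f\|\to0$ and $\varsigma_\tau^{-1}\|\nabla f_\tau\|^2\to\langle\sA f,f\rangle$.

Conversely, suppose $\|g_\tau\|^2+\varsigma_\tau^{-1}\|\nabla g_\tau\|^2\le C$, and put $\mathsf g:=\iota^*g_\tau$. By Poincar\'e's inequality and the trace theorem, $g_\tau-\mathsf g_i$ is $O(\varsigma_\tau^{1/2})$ in $L_2(D_i)$ and in $L_s(\partial D_i)$ for some $s>2$. So the mean of $g_\tau$ over the mouth of a cylinder at $D_i$ is $\mathsf g_i+O(\varsigma_\tau^{1/2-1/s})$. The $L_2$-norm of $g_\tau$ on the concentric disc of radius $2\tau$ tends to zero. Integrating along segments parallel to the axis and using the Cauchy--Schwarz inequality, we obtain
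$$
\|g_\tau-\iota\mathsf g\|\to0\ ,\qquad \varsigma_\tau^{-1}\|\nabla g_\tau\|^2\ge\langle\sA\mathsf g,\mathsf g\rangle-o(1)\ .
$$
By the min-max principle, the first eleven eigenvalues of $A_\tau$ converge to those of $\sA$, and the twelfth tends to infinity. The first eleven normalized eigenfunctions approach $\pm\iota\phi_k/|\phi_k|$ in $L_2$. This proves the first claim, and the second follows from $\delta_\tau\le2$.
\end{proof}

We deduce two estimates. Let $\re z\ge0$, let $q(a,x)$ and $\mathsf q(a)\in\R^{11}$ take values in a fixed interval $[0,C_1]$, and suppose
$$
\partial_av+(z+A_\tau+q)v=f\ ,\qquad \partial_a\mathsf v+(z+\sA+\mathsf q)\mathsf v=\mathsf f\ .
$$
With $n_0:=\|v(0)\|+\sup_a\|f(a)\|$ and constants independent of $\tau$ and $z$, we claim that
\begin{align}
\int\|v-\iota\iota^*v\|\,\rd a&\le C\epsilon_\tau n_0\ ,\label{est1}\\
\int\|v-\iota\mathsf v\|\,\rd a&\le C\Big(\epsilon_\tau n_0+n_0\int\|q-\iota\mathsf q\|\,\rd a+|\iota^*v(0)-\mathsf v(0)|+\int|\iota^*f-\mathsf f|\,\rd a\Big)\ .\label{est2}
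\end{align}
Indeed, $\sup_a\|v(a)\|\le Cn_0$. In Duhamel's formula for $v$ with source $f-qv$, replace the semigroup $e^{-aA_\tau}$ by $\iota e^{-a\sA}\iota^*$. This changes $v(a)$ by at most $C(\delta_\tau(a)+\epsilon_\tau)n_0$, which gives \eqref{est1}. Since $|\iota^*g|\le\|g\|_{L_1}$, we also have
$$
|\iota^*(qv)-\mathsf q\mathsf v|\le\|q-\iota\mathsf q\|\,\|v\|+C_1\|v-\iota\mathsf v\|\ .
$$
Subtracting Duhamel's formula for $\mathsf v$ and applying Gronwall's lemma, we get \eqref{est2}.

Finally we recall the principle of linearized stability \cite[Thm.2.2(a), Sect.5]{W23}, in the form needed here. Let $d$ be constant, $\lambda=1$, $s>n$, and let $\mu(U,a)$ and $b(a)$ be smooth and nonnegative. An equilibrium $u$ of \eqref{e1}, \eqref{e2} is exponentially asymptotically stable in $L_1(J,W_s^1(\Om))$ if for $\re z\ge0$ the Neumann problem
\begin{equation}\label{eig}
\partial_av+\big(z-d\Delta+\mu(U,a)\big)v=-\partial_U\mu(U,a)\,u\int v\,\rd a\ ,\qquad v(0)=\int bv\,\rd a
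\end{equation}
has no nontrivial solution.

\begin{thm}\label{TC}
Let $n\ge2$, $s>n$, and $L\in\N$. There are a bounded smooth domain $\Om\subset\R^n$, a maximal age $a_m$, and smooth bounded rates $\mu(U,a)>0$ and $b(a)\ge0$ with $\partial_U\mu>0$ such that the following holds for \eqref{e1}, \eqref{e2} with $d\equiv1$ and $\lambda=1$. There are a homogeneous positive equilibrium and $L$ positive equilibria with nonconstant and pairwise different total populations, and all $L+1$ of them are exponentially asymptotically stable in $L_1(J,W_s^1(\Om))$.
\end{thm}

\begin{proof}
We use the rates fixed above and work on $\Om_\tau$ with $d\equiv\varsigma_\tau^{-1}$. The dilation $\Om:=\sqrt{\varsigma_\tau}\,\Om_\tau$ then gives $d\equiv1$. Fix $\mathsf u=\mathsf u^l$.

\smallskip
\emph{Existence.} For $X=(B,U)\in L_2(\Om_\tau)^2$ let $u$ solve $\partial_au+A_\tau u+\mu(U,a)u=0$ with $u(0)=B^+$, and put
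$$
\mathcal F_\tau(X):=\Big(\int bu\,\rd a\ ,\ \int u\,\rd a\Big)\ .
$$
Since $\mu$ is bounded and Lipschitz, $\mathcal F_\tau$ is continuous. By the energy estimate it maps bounded sets into bounded subsets of $W_2^1(\Om_\tau)^2$, so it is compact. Define $\mathsf F$ on $(\R^{11})^2$ in the same way, using $\sA$. Then $\mathsf X:=(\mathsf u(0),\mathsf U)$ is a fixed point of $\mathsf F$, and $\mathsf F$ is smooth near $\mathsf X$ with $D\mathsf F(\mathsf X)=\mathsf M(0)$. By Lemma~\ref{patchstab}, $\mathsf X$ has index $\pm1$ and is the only fixed point in some closed ball of radius $\varrho>0$ around it.

Consider any solutions of
\begin{equation}\label{hom}
X=\theta\,\mathcal F_\tau(X)+(1-\theta)\,\iota\mathsf F(\iota^*X)\ ,\qquad \theta\in[0,1]\ ,\quad \|X-\iota\mathsf X\|\le\varrho\ ,
\end{equation}
as $\tau\to0$. By \eqref{est1} we have $\|X-\iota\iota^*X\|\to0$. As the measure of $\Om_\tau\setminus\bigcup_iD_i$ tends to zero, it follows that $B^+-\iota(\iota^*B)^+$ and $\mu(U,a)-\iota\mu(\iota^*U,a)$ tend to zero in $L_2$, uniformly in $a$. Now \eqref{est2} gives $\mathcal F_\tau(X)-\iota\mathsf F(\iota^*X)\to0$. Therefore $\iota^*X-\mathsf F(\iota^*X)\to0$, and so $\|X-\iota\mathsf X\|\to0$.

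In particular, for small $\tau$ no solution of \eqref{hom} lies on the boundary of the ball. By the homotopy and reduction properties of the Leray--Schauder degree, $1-\mathcal F_\tau$ has degree $\pm1$ on the ball. So $\mathcal F_\tau$ has a fixed point $(B_\tau,U_\tau)$, and $B_\tau\ge0$ by the definition of $\mathcal F_\tau$. As $b$ vanishes near $a=0$, parabolic regularity shows that $B_\tau$ belongs to $W^2_{r,N}(\Om_\tau)$ for all $r<\infty$. Thus the corresponding $u_\tau$ is a positive equilibrium, and
\begin{equation}\label{conv}
\|U_\tau-\iota\mathsf U\|+\int\|u_\tau-\iota\mathsf u\|\,\rd a\to0
\end{equation}
by \eqref{est2}. For $l=0$ we simply let $u_\tau$ be the homogeneous equilibrium, which also satisfies \eqref{conv}. For $l=1,\dots,L$ and small $\tau$, the total populations are nonconstant and pairwise different by \eqref{conv}.

\smallskip
\emph{A uniform bound.} Integration of the equation over $J$ gives
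$$
A_\tau U_\tau=B_\tau-u_\tau(a_m)-\int\mu(U_\tau,a)u_\tau\,\rd a\le\big(\max b-\min_a\mu(U_\tau,a)\big)U_\tau\ .
$$
Testing with $(U_\tau-U_\infty)^+$ and using \eqref{big}, we find $U_\tau\le U_\infty$. By the maximum principle, $0\le u_\tau\le\max B_\tau\le U_\infty\max b$.

\smallskip
\emph{Stability.} Define $\mathcal M_\tau(z)$ on the complex space $L_2(\Om_\tau)^2$ as in \eqref{M}, with $A_\tau$, $U_\tau$, $u_\tau$ in place of $\sA$, $\mathsf U$, $\mathsf u$. The coefficients $q_\tau:=\mu(U_\tau,\cdot)$ and $h_\tau:=\partial_U\mu(U_\tau,\cdot)u_\tau$ are bounded uniformly in $\tau$. By \eqref{conv} their distances in $L_1(J,L_2(\Om_\tau))$ from $\iota\mathsf q$ and $\iota\mathsf h$ tend to zero, where $\mathsf q$ and $\mathsf h$ are the corresponding coefficients in \eqref{M}. Since $|\iota^*(h_\tau V)-\mathsf h\,\iota^*V|\le\|h_\tau-\iota\mathsf h\|\,\|V\|$, estimate \eqref{est2} yields
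$$
\sup_{\re z\ge0}\big\|\mathcal M_\tau(z)-\iota\mathsf M(z)\iota^*\big\|_{\mathcal L(L_2(\Om_\tau)^2)}\to0\ .
$$
By Lemma~\ref{patchstab}, the operators $1-\iota\mathsf M(z)\iota^*$ have the inverses $1-\iota\iota^*+\iota(1-\mathsf M(z))^{-1}\iota^*$, which are bounded uniformly in $z$ and $\tau$. So, for small $\tau$, the operator $1-\mathcal M_\tau(z)$ is invertible whenever $\re z\ge0$. A nontrivial solution $v$ of \eqref{eig} would give the nonzero element $(v(0),\int v\,\rd a)$ of its kernel. Hence there is no such solution, and $u_\tau$ is exponentially asymptotically stable.
\end{proof}

\begin{rems}
(a) The death rates in Theorem~\ref{TB} and Theorem~\ref{TC} are constructed for the purpose, and the patterns have small amplitude. The rate \eqref{mu} differs from a logistic law $\mu_0(a)+\mu_1(a)U$ only by $O(\ve)$ in the supremum norm. We do not know whether uniqueness can fail for an exactly logistic law.

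(b) Theorem~\ref{TB} includes intervals and convex domains, but it makes no claim on stability. For scalar reaction-diffusion equations with Neumann conditions, nonconstant equilibria in convex domains are unstable \cite{CH,Matano}. Whether this is true for \eqref{e1}, \eqref{e2} remains open.
\end{rems}

\end{document}
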